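\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}

\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\rms}[1]{\bigl\|#1\bigr\|_{\mathrm{rms}}}

\title{Design-Based Functional Principal Components Analysis:\\
a Short Proof from Pairwise Inclusion Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cardot, Chaouch, Goga and Labru\`ere showed that the functional principal
components of a finite population of curves can be estimated consistently from a
survey sample, that the estimators can be linearized, and that their asymptotic
variances can be estimated consistently. We give a short and self-contained proof
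of these results. It uses one bound on the sampling design and a few exact
identities for eigenelements. The argument involves no inclusion probability of
order higher than two and compares no series of eigenfunctions. As a consequence,
two hypotheses of the original theorem are removed, namely the conditions on
third and fourth order inclusion probabilities and the bound on the rank of the
covariance operator. The error of the variance estimators is improved from
$o(n^{-1})$ to $O(n^{-3/2})$.
\end{abstract}

\section{Introduction and notation}

Functional principal components analysis (FPCA) summarizes a collection of curves
by their mean and by the leading eigenelements of their covariance operator
(Ramsay and Silverman, 2005). For independent curves, its large sample theory
goes back to Dauxois \textit{et al.} (1982). When the curves are too numerous to
be all recorded, as with electricity meters, they may be selected by a
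probability sampling design, and inference then rests on that design.
Lardin-Puech \textit{et al.} (2014) review this subject.

The design-based theory of FPCA is due to Cardot, Chaouch, Goga and Labru\`ere
(2010), cited below as CCGL. They prove consistency of the substitution
estimators, linearize them by the method of Deville (1999), and show that the
resulting variance estimators are consistent. This last result is the hardest,
and its proof has two laborious steps. First, the variance of a quadratic form in
the inclusion indicators is expanded as a sum over four indices. That sum is
bounded as in Breidt and Opsomer (2000), under assumptions on inclusion
probabilities of orders three and four. Second, two series of eigenfunctions are
compared term by term, which requires the rank of the covariance operator to stay
bounded as the population grows.

The four-index computation has remained the usual route to consistent variance
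estimation. Fourth order conditions appear in Cardot and Josserand (2011), in
Cardot \textit{et al.} (2013) and recently in Dagdoug and Haziza (2026,
assumption D4). Boistard \textit{et al.} (2012) use Edgeworth expansions to bound
such correlations for rejective sampling. Sinai \textit{et al.} (2026) obtain
consistent variance estimators under a structural assumption instead, that the
design is strongly Rayleigh.

We avoid both steps. For the first, we read the quadratic form one row at a time.
Each row is a \emph{linear} statistic, whose size is governed by pairwise
inclusion probabilities, multiplied by an indicator, which is at most one. The
triangle inequality then suffices (Lemma~\ref{lem:design}). For the second, we
treat each series as a single operator and compare the two operators by one
identity. That identity belongs to a deterministic lemma, valid for arbitrary
weights, which also gives the rates, the influence functions and the remainder
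terms (Lemma~\ref{lem:weights}).

Several ingredients are classical. The bound for linear statistics is standard
(see Robinson and S\"arndal, 1983). The separation of a plug-in error from a
quadratic form follows Breidt and Opsomer (2000) and CCGL. Applying the reduced
resolvent to the eigenvalue equation is a standard device of perturbation theory
(Kato, 1966), and the resulting bound on eigenfunctions is that of Davis and
Kahan (1970) and Bosq (2000, Lemma 4.3). Identity (\ref{eq:wedin}) is a case of
the formula of Wedin (1973) for the difference of two pseudo-inverses. We prove
all of these in the form needed. The only spectral results quoted are the
spectral theorem and Weyl's inequality. We have not seen the row by row bound
used for variance estimation, although so short an argument may have been noticed
before.

Section~2 defines the estimators. Section~3 states the results, numbered as in
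CCGL. Section~4 shows by an example how the hypothesis of distinct eigenvalues
must be understood. All the propositions are proved in the Appendix.

Throughout, $\|\cdot\|$ is the norm of the Hilbert space at hand, so it is the
absolute value for numbers and the Hilbert--Schmidt norm for operators. The
operator norm is $\op{\cdot}$. We put $(a\otimes b)x=\langle a,x\rangle b$, so
that $\|a\otimes b\|=\|a\|\,\|b\|$; for numbers, $a\otimes b=ab$. We write
$a\lesssim b$ when $a\le Kb$ for a non-random $K$ that depends only on the
constants in the assumptions.

\section{Finite population framework and FPCA}

\subsection{FPCA of a population of curves}

Each unit $k$ of $U=\{1,\dots,N\}$ carries a non-random curve $Y_k\in L^2[0,1]$.
Sums without a stated range run over $U$. The mean curve and the covariance
operator are
\[
\mu=\frac1N\sum_k Y_k,\qquad
\Gamma=\frac1N\sum_k X_k\otimes X_k,\qquad\text{where } X_k=Y_k-\mu .
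\]
Let $(v_\ell)_{\ell\ge1}$ be an orthonormal basis of eigenfunctions of $\Gamma$,
with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$, which vanish beyond the
rank. We fix an index $j$, and $\theta$ denotes any one of the four parameters
$\mu$, $\Gamma$, $\lambda_j$, $v_j$. When $\lambda_j$ is simple, its reduced
resolvent is
\[
S=\sum_{\ell\ne j}\frac{v_\ell\otimes v_\ell}{\lambda_j-\lambda_\ell}.
\]
It is self-adjoint and satisfies
\begin{equation}\label{eq:S}
Sv_j=0,\qquad
S(\lambda_j\Id-\Gamma)=(\lambda_j\Id-\Gamma)S=\Id-v_j\otimes v_j,\qquad
\op{S}=\max_{\ell\ne j}\frac1{|\lambda_j-\lambda_\ell|}.
\end{equation}

\subsection{Horvitz--Thompson weights}

A sample $s\subset U$ of fixed size $n$ is drawn from a design $p$, with
expectation $E_p$. Let $I_k$ be the indicator of $\{k\in s\}$, and put
\[
\pi_k=E_pI_k,\qquad \pi_{kl}=E_p(I_kI_l),\qquad \Delta_{kl}=\pi_{kl}-\pi_k\pi_l ,
\]
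so that $\pi_{kk}=\pi_k$. The Horvitz--Thompson (HT) weights are
$w_k=I_k/\pi_k$.

\subsection{Substitution estimators and linearized variables}

For any weights $w_k\ge0$, not all zero, define
\[
\wh N=\sum_k w_k,\qquad
\wh\mu=\frac1{\wh N}\sum_k w_kY_k,\qquad
\wh\Gamma=\frac1{\wh N}\sum_k w_k\wh X_k\otimes\wh X_k,
\qquad\text{where }\wh X_k=Y_k-\wh\mu .
\]
Let $\wh\lambda_\ell$, $\wh v_\ell$ and $\wh S$ be built from $\wh\Gamma$ as
above, omitting from $\wh S$ any term with a zero denominator. As usual, the sign
of $\wh v_j$ is chosen so that $\langle\wh v_j,v_j\rangle\ge0$. If $\theta$ is
viewed as a functional $T$ of the measure $M=\sum_k\delta_{Y_k}$, then
$\wh\theta=T(\sum_kw_k\delta_{Y_k})$. Unless we say otherwise the weights are the
HT weights, and $\wh\theta$ is then the substitution estimator of CCGL.

Put $G_k=X_k\otimes X_k-\Gamma$. The \emph{linearized variables} of $\theta$ are
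$u_k=\xi_k/N$, where
\begin{equation}\label{eq:xi}
\xi_k=
\begin{cases}
X_k & \text{if }\theta=\mu,\\[2pt]
G_k & \text{if }\theta=\Gamma,\\[2pt]
\langle G_kv_j,v_j\rangle=\langle X_k,v_j\rangle^2-\lambda_j
  & \text{if }\theta=\lambda_j,\\[4pt]
SG_kv_j=\displaystyle\sum_{\ell\ne j}
  \frac{\langle X_k,v_j\rangle\langle X_k,v_\ell\rangle}{\lambda_j-\lambda_\ell}\,v_\ell
  & \text{if }\theta=v_j .
\end{cases}
\end{equation}
Since $\sum_kX_k=0$ and $\sum_kG_k=0$, we have $\sum_ku_k=0$ in all four cases.
The estimated variables are $\wh u_k=\wh\xi_k/\wh N$, where $\wh\xi_k$ is given by
(\ref{eq:xi}) with $\wh X_k$, $\wh G_k=\wh X_k\otimes\wh X_k-\wh\Gamma$,
$\wh v_j$ and $\wh S$ in place of $X_k$, $G_k$, $v_j$ and $S$.

\section{Asymptotic results}

As in Isaki and Fuller (1982), we consider a sequence of populations and designs
with $N\to\infty$, and we omit its index. The first three assumptions are those
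of CCGL.
\begin{itemize}
\item[\textbf{(A1)}] $\max_k\|Y_k\|\le C$ for a constant $C$.
\item[\textbf{(A2)}] $n/N$ converges to a limit in $(0,1)$.
\item[\textbf{(A3)}] The $\pi_k$ and $\pi_{kl}$ are bounded below by a positive
constant, and $n\max_{k\ne l}|\Delta_{kl}|=O(1)$.
\end{itemize}
When $\theta$ is $\lambda_j$ or $v_j$, and only then, we also assume the
following.
\begin{itemize}
\item[\textbf{(G)}] There is a constant $g>0$ such that
$|\lambda_j-\lambda_\ell|\ge g$ for all $\ell\ne j$.
\end{itemize}
CCGL ask that the non-null eigenvalues be distinct. Because $\Gamma$ changes with
$N$, this has to be understood uniformly in $N$: their proofs treat inverse gaps
as constants, and Section~4 shows that consistency can fail otherwise. Condition
(G) is this reading of their hypothesis, imposed only on the eigenvalue under
study.

\subsection{Asymptotic unbiasedness and consistency}

\begin{prop}\label{prop:rate}
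Under (A1)--(A3), the quantities
\[
E_p\Bigl(\frac{\wh N-N}{N}\Bigr)^2,\qquad
E_p\|\wh\mu-\mu\|^2,\qquad
E_p\|\wh\Gamma-\Gamma\|^2,\qquad
E_p\sup_\ell|\wh\lambda_\ell-\lambda_\ell|^2
\]
are $O(n^{-1})$. If (G) holds, so is $E_p\|\wh v_j-v_j\|^2$. In particular these
estimators are asymptotically design unbiased and consistent.
\end{prop}

\subsection{Linearization and variance estimation}

The influence function of Deville (1999) is
$IT(M,y)=\lim_{t\to0}\{T(M+t\delta_y)-T(M)\}/t$.

\begin{prop}\label{prop:if}
Fix the population, and suppose that $\lambda_j$ is simple if $\theta$ is
$\lambda_j$ or $v_j$. Then $IT(M,Y_k)$ exists and equals $u_k$ for every
$k\in U$.
\end{prop}

The HT estimator $\sum_{k\in s}u_k/\pi_k$ is centered. Its variance, and the
estimator of that variance proposed by CCGL, are
\[
AV_p(\wh\theta)=\sum_{k,l}\Delta_{kl}\,\frac{u_k}{\pi_k}\otimes\frac{u_l}{\pi_l},
\qquad
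\wh V_p(\wh\theta)=\sum_{k,l\in s}\frac{\Delta_{kl}}{\pi_{kl}}\,
\frac{\wh u_k}{\pi_k}\otimes\frac{\wh u_l}{\pi_l}.
\]
The next assumption, also from CCGL, is used only to interpret $AV_p(\wh\theta)$
as an asymptotic variance.
\begin{itemize}
\item[\textbf{(A4)}] For the linearized variables (\ref{eq:xi}),
$\sqrt n\sum_{k\in s}u_k/\pi_k$ satisfies a central limit theorem.
\end{itemize}

\begin{prop}\label{prop:lin}
Assume (A1)--(A3), and (G) if $\theta$ is $\lambda_j$ or $v_j$. Then
\[
\wh\theta-\theta=\sum_k\Bigl(\frac{I_k}{\pi_k}-1\Bigr)u_k+R,
\qquad E_p\|R\|=O(n^{-1}),
\]
so that $R=o_p(n^{-1/2})$. Under (A4), $\sqrt n(\wh\theta-\theta)$ has the same
limit law as $\sqrt n\sum_{k\in s}u_k/\pi_k$, that is, the asymptotic variance of
$\wh\theta$ is $AV_p(\wh\theta)$.
\end{prop}

\noindent\textbf{Remark.} If (A4) is understood to include convergence of the
expected squared norms to those of the limit laws, then the exact variance of
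$\wh\theta$ also equals $AV_p(\wh\theta)+o(n^{-1})$.

\medskip
We come to the main result.

\begin{prop}\label{prop:var}
Assume (A1)--(A3), and (G) if $\theta$ is $\lambda_j$ or $v_j$. For
$\theta=\mu$, $\Gamma$ or $\lambda_j$,
\[
E_p\bigl\|\wh V_p(\wh\theta)-AV_p(\wh\theta)\bigr\|^2=O(n^{-3}).
\]
For the eigenfunction,
\[
\bigl\|\wh V_p(\wh v_j)-AV_p(\wh v_j)\bigr\|=O_p(n^{-3/2}).
\]
\end{prop}

Proposition 3.4 of CCGL bounds these errors by $o(n^{-1})$, in mean for $\mu$ and
$\lambda_j$ and in probability for $v_j$, so it follows. It is stated there under
(A4), under an assumption (A5) on third and fourth order inclusion probabilities
and, for $v_j$, under the assumption that the rank of $\Gamma$ does not depend on
$N$. None of the three is needed.

\section{An example with a vanishing gap}

Let $e_1,e_2$ be orthonormal and let $N$ be a multiple of $4$. The first four
curves are $2e_1,-2e_1,e_2,-e_2$, and each later block of four is
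$e_1,-e_1,e_2,-e_2$. Then $\mu=0$ and $v_1=e_1$, and the non-null eigenvalues
$\lambda_1=1/2+6/N$ and $\lambda_2=1/2$ are distinct for every $N$. Draw $n=N/2$
units by simple random sampling without replacement, so that (A1)--(A3) hold.

If $n_i$ of the sampled curves are multiples of $e_i$, then
\[
d:=\langle\wh\Gamma e_2,e_2\rangle-\langle\wh\Gamma e_1,e_1\rangle
=(n_2-n_1)/n+O_p(n^{-1}).
\]
By the normal limit of the hypergeometric law, $\Pr(d>0)\to1/2$. On this event
$\wh v_1=ae_1+be_2$ has $a^2\le b^2$, since exchanging $a$ and $b$ changes
$\langle\wh\Gamma\wh v_1,\wh v_1\rangle$ by $(a^2-b^2)d$ and cannot increase it.
Hence $\|\wh v_1-v_1\|^2\ge2-\sqrt2$ with probability at least $1/2-o(1)$, and
$\wh v_1$ is not consistent.

\section*{Appendix: proofs}

For a random element $Z$ of a Hilbert space, let
$\rms{Z}=(E_p\|Z\|^2)^{1/2}$, which is a norm. By (A2) and (A3),
\begin{equation}\label{eq:delta}
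|\Delta_{kk}|\le1,\qquad
|\Delta_{kl}|\lesssim N^{-1}\quad(k\ne l),\qquad
\sum_{k,l}|\Delta_{kl}|\lesssim N .
\end{equation}

\begin{lem}\label{lem:design}
Assume (A2) and (A3). If $z_k$ and $z_{kl}$ are non-random elements of a Hilbert
space, with norms $\lesssim1$, then
\[
\text{\rm(i)}\quad\rms{\textstyle\sum_k(I_k-\pi_k)z_k}\lesssim N^{1/2},
\qquad\qquad
\text{\rm(ii)}\quad\rms{\textstyle\sum_{k,l}(I_kI_l-\pi_{kl})z_{kl}}\lesssim N^{3/2}.
\]
\end{lem}

\begin{proof}
The square of the left side of (i) is
$\sum_{k,l}\Delta_{kl}\langle z_k,z_l\rangle\lesssim N$, by (\ref{eq:delta}). The
sum in (ii) equals
\[
\sum_kI_k\Bigl[\sum_l(I_l-\pi_l)z_{kl}\Bigr]
+\sum_l\pi_l\Bigl[\sum_k(I_k-\pi_k)z_{kl}\Bigr]
-\sum_{k,l}\Delta_{kl}z_{kl}.
\]
By (i), each of the $2N$ brackets has rms norm $\lesssim N^{1/2}$. Multiplying a
bracket by $I_k$ or $\pi_l$ cannot increase this norm, as both lie in $[0,1]$.
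The last sum has norm $\lesssim N$. The triangle inequality gives (ii).
\end{proof}

The second lemma involves no randomness. Given weights $w_k$ and a family
$z=(z_k)$, put
\[
L(z)=\frac1N\sum_k(w_k-1)z_k,\qquad \rho=|L(1)|+\|L(X)\|+\|L(G)\|.
\]
We use Weyl's inequality (Bhatia, 1997, Corollary III.2.6): the $\ell$th largest
eigenvalues of two symmetric matrices differ by at most the operator norm of the
difference of the matrices. Applied on the span of the $Y_k$, it gives
\begin{equation}\label{eq:weyl}
\sup_\ell|\wh\lambda_\ell-\lambda_\ell|\le\|\wh\Gamma-\Gamma\|.
\end{equation}

\begin{lem}\label{lem:weights}
Assume (A1), and (G) if $\theta$ is $\lambda_j$ or $v_j$. For all weights
$w_k\ge0$ such that $N/\wh N\lesssim1$,
\begin{itemize}
\item[\rm(a)] $\|\wh\theta-\theta\|\lesssim\rho$;
\item[\rm(b)] $\|\wh\theta-\theta-L(\xi)\|\lesssim\rho^2$;
\item[\rm(c)] $\|\xi_k\|+\|N\wh u_k\|\lesssim1$ and
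$\|N\wh u_k-\xi_k\|\lesssim\rho$ for all $k$, provided, when $\theta=v_j$, that
$\|\wh\Gamma-\Gamma\|\le g/4$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Mean and covariance.} Put $r=N/\wh N$ and $D=\wh\Gamma-\Gamma$. Since
$\sum_kX_k=0$ and $\sum_kG_k=0$,
\begin{equation}\label{eq:moments}
r-1=-rL(1),\qquad
\wh\mu-\mu=rL(X),\qquad
D=rL(G)-(\wh\mu-\mu)\otimes(\wh\mu-\mu).
\end{equation}
Now $r\lesssim1$, and $\|\wh\mu-\mu\|\le2C$ because $\wh\mu$ and $\mu$ are
averages of the $Y_k$. So $|r-1|\lesssim\rho$, and (a) and (b) hold for $\mu$ and
$\Gamma$.

\medskip
\emph{Eigenelements.} Drop the index $j$, and put $h=\wh v-v$ and
\[
B=D-(\wh\lambda-\lambda)\Id=(\lambda\Id-\Gamma)-(\wh\lambda\Id-\wh\Gamma).
\]
By (\ref{eq:weyl}), $|\wh\lambda-\lambda|\le\|D\|$ and $\op{B}\le2\|D\|$. The
eigenvalue equation for $\wh v$ reads $(\lambda\Id-\Gamma)\wh v=B\wh v$. Take its
inner product with $v$, and also apply $S$ to it. With
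$c=\langle\wh v,v\rangle\in[0,1]$, we get
\[
\langle B\wh v,v\rangle=0,\qquad \wh v-cv=SB\wh v .
\]
Therefore
\[
\|h\|^2=2(1-c)\le2(1-c^2)=2\|SB\wh v\|^2\le8\|D\|^2/g^2,
\]
which completes (a). Substituting $\wh v=v+h$ in the same two equations and using
$Sv=0$ gives
\[
\wh\lambda-\lambda=\langle Dv,v\rangle+\langle Bh,v\rangle,\qquad
h=SDv+SBh-\tfrac12\|h\|^2v .
\]
The terms containing $h$ on the right have norm $\lesssim\rho^2$, and so does
$D-L(G)$. Since $\langle L(G)v,v\rangle$ and $SL(G)v$ are the values of $L(\xi)$
for $\lambda$ and $v$, this completes (b).

\medskip
\emph{Linearized variables.} By (\ref{eq:xi}), $N\wh u_k$ is a product of factors
taken from $r$, $\wh X_k$, $\wh G_k$, $\wh v$, $\wh S$, and $\xi_k$ is the same
product of $1$, $X_k$, $G_k$, $v$, $S$. To prove (c) by changing one factor at a
time, it is enough that each factor be bounded and differ from its counterpart by
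$\lesssim\rho$. For all but $\wh S$, this follows from (A1) and the bounds
already proved.

The factor $\wh S$ occurs only for $\theta=v_j$. If $\|D\|\le g/4$, then by
(\ref{eq:weyl}) the other eigenvalues of $\wh\Gamma$ are at distance at least
$g/2$ from $\wh\lambda$. So (\ref{eq:S}) also holds with hats, and
$\op{\wh S}\le2/g$. The second expression for $B$ gives
$\wh SBS=\wh S(\Id-v\otimes v)-(\Id-\wh v\otimes\wh v)S$. As $\wh Sv=-\wh Sh$ and
$S\wh v=Sh$, this is
\begin{equation}\label{eq:wedin}
\wh S-S=\wh SBS-v\otimes(\wh Sh)-(Sh)\otimes\wh v ,
\end{equation}
and hence $\op{\wh S-S}\lesssim\rho$.
\end{proof}

The HT weights satisfy $\wh N\ge n$, so by (A2) Lemma~\ref{lem:weights} applies to
every sample. They also satisfy $w_k-1=(I_k-\pi_k)/\pi_k$, so
Lemma~\ref{lem:design}(i), with $z_k=1/\pi_k$, $X_k/\pi_k$ and $G_k/\pi_k$, gives
\begin{equation}\label{eq:rho}
E_p\,\rho^2\lesssim N^{-1}.
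\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
Combine (\ref{eq:rho}) with $(\wh N-N)/N=L(1)$, Lemma~\ref{lem:weights}(a) and
(\ref{eq:weyl}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:if}]
For a fixed population, (A1) holds, and so does (G) if $\lambda_j$ is simple.
Give weight $1+t$ to unit $k$, with $|t|\le1/2$, and weight $1$ to the other
units. Then $L(\xi)=tu_k$ and $\rho=O(|t|)$, so Lemma~\ref{lem:weights}(b) reads
$T(M+t\delta_{Y_k})-T(M)=tu_k+O(t^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
The linear term is $L(\xi)=\sum_{k\in s}u_k/\pi_k$. By Lemma~\ref{lem:weights}(b)
and (\ref{eq:rho}), $E_p\|R\|\lesssim N^{-1}$. Markov's inequality and Slutsky's
lemma give the rest.
\end{proof}

\begin{proof}[Proof of the Remark]
From (\ref{eq:moments}) and $|\wh\lambda_j-\lambda_j|+\|h\|\lesssim\|D\|$, we
also have $\|R\|\lesssim\|L(X)\|+\|L(G)\|$. The variables $n\|L(X)\|^2$ and
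$n\|L(G)\|^2$ converge in law together with their means, so they are uniformly
integrable. The same is then true of $n\|R\|^2$, which tends to $0$ in
probability. Thus $\rms{R}=o(n^{-1/2})$. The variances of $L(\xi)+R$ and $L(\xi)$
differ in norm by at most $2\rms{L(\xi)}\rms{R}+\rms{R}^2=o(n^{-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $a_{kl}=\Delta_{kl}/(\pi_{kl}\pi_k\pi_l)$. By (A3), these numbers satisfy the
bounds (\ref{eq:delta}) up to a constant. From the definitions,
\begin{align*}
N^2\bigl\{\wh V_p(\wh\theta)-AV_p(\wh\theta)\bigr\}
={}&\sum_{k,l}a_{kl}I_kI_l
  \bigl\{(N\wh u_k)\otimes(N\wh u_l)-\xi_k\otimes\xi_l\bigr\}\\
&+\sum_k(I_k-\pi_k)\,a_{kk}\,\xi_k\otimes\xi_k
+\frac1N\sum_{k\ne l}(I_kI_l-\pi_{kl})\,(Na_{kl})\,\xi_k\otimes\xi_l .
\end{align*}
The last two terms have rms norm $\lesssim N^{1/2}$, by parts (i) and (ii) of
Lemma~\ref{lem:design} respectively. By Lemma~\ref{lem:weights}(c), the first
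term has norm $\lesssim\rho\sum_{k,l}|a_{kl}|\lesssim N\rho$, and
$\rms{N\rho}\lesssim N^{1/2}$ by (\ref{eq:rho}). Dividing by $N^2$ proves the
result for $\mu$, $\Gamma$ and $\lambda_j$.

For $v_j$, the same bounds hold on the event $\{\|\wh\Gamma-\Gamma\|\le g/4\}$.
Its complement has probability $O(n^{-1})$ by Proposition~\ref{prop:rate}, and
Markov's inequality ends the proof.
\end{proof}

\section*{References}
\begin{description}

\item Bhatia, R. (1997). \textit{Matrix Analysis}. Springer, New York.

\item Boistard, H., Lopuha\"a, H.P. and Ruiz-Gazen, A. (2012). Approximation of
rejective sampling inclusion probabilities and application to high order
correlations. \textit{Electron. J. Stat.}, \textbf{6}, 1967--1983.

\item Bosq, D. (2000). \textit{Linear Processes in Function Spaces}. Lecture Notes
in Statistics 149, Springer.

\item Breidt, F.J. and Opsomer, J.D. (2000). Local polynomial regression
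estimators in survey sampling. \textit{Ann. Statist.}, \textbf{28}, 1026--1053.

\item Cardot, H., Chaouch, M., Goga, C. and Labru\`ere, C. (2010). Properties of
design-based functional principal components analysis. \textit{J. Statist. Plann.
Inference}, \textbf{140}, 75--91. arXiv:0807.0169.

\item Cardot, H., Goga, C. and Lardin, P. (2013). Uniform convergence and
asymptotic confidence bands for model-assisted estimators of the mean of sampled
functional data. \textit{Electron. J. Stat.}, \textbf{7}, 562--596.

\item Cardot, H. and Josserand, E. (2011). Horvitz--Thompson estimators for
functional data: asymptotic confidence bands and optimal allocation for
stratified sampling. \textit{Biometrika}, \textbf{98}, 107--118.

\item Dagdoug, M. and Haziza, D. (2026). A debiased machine learning
single-imputation framework for item nonresponse in surveys. arXiv:2611.01485.

\item Dauxois, J., Pousse, A. and Romain, Y. (1982). Asymptotic theory for the
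principal component analysis of a vector random function: some applications to
statistical inference. \textit{J. Multivariate Anal.}, \textbf{12}, 136--154.

\item Davis, C. and Kahan, W.M. (1970). The rotation of eigenvectors by a
perturbation. III. \textit{SIAM J. Numer. Anal.}, \textbf{7}, 1--46.

\item Deville, J.C. (1999). Variance estimation for complex statistics and
estimators: linearization and residual techniques. \textit{Survey Methodology},
\textbf{25}, 193--203.

\item Isaki, C.T. and Fuller, W.A. (1982). Survey design under the regression
superpopulation model. \textit{J. Amer. Statist. Assoc.}, \textbf{77}, 89--96.

\item Kato, T. (1966). \textit{Perturbation Theory for Linear Operators}.
Springer, Berlin.

\item Lardin-Puech, P., Cardot, H. and Goga, C. (2014). Analysing large datasets
of functional data: a survey sampling point of view. \textit{Journal de la
Soci\'et\'e Fran\c{c}aise de Statistique}, \textbf{155}(4), 70--94.

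\item Ramsay, J.O. and Silverman, B.W. (2005). \textit{Functional Data Analysis},
second edition. Springer, New York.

\item Robinson, P.M. and S\"arndal, C.E. (1983). Asymptotic properties of the
generalized regression estimator in probability sampling. \textit{Sankhy\=a B},
\textbf{45}, 240--248.

\item Sinai, A., Lei, L., Luo, X. and Zheng, W. (2026). How to fit predictive
models for design-based inference under complex sampling. arXiv:2612.29917.

\item Wedin, P.-\AA. (1973). Perturbation theory for pseudo-inverses.
\textit{BIT}, \textbf{13}, 217--232.

\end{description}

\end{document}
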